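\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools,bm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\bg{\bm{g}}
\newcommand\bu{\bm{u}}
\newcommand\bv{\bm{v}}
\newcommand\bw{\bm{w}}
\newcommand\bL{\bm{\Lambda}}
\newcommand\hL{\hat{\bm{\Lambda}}}
\newcommand\hl{\hat{\lambda}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\av}{\mathrm{avg}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\emp}{\mathrm{emp}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

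\title[Nodal Count via Kac's Walk]{Nodal Count for Orthogonally Invariant Ensembles\\ via Kac's Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alon, Mikulincer and Urschel on the mean and variance of the nodal count of an orthogonally invariant random matrix. Both statistics follow from one second-order Taylor expansion for a single edge. The estimates for pairs of edges are replaced by the spectral gap of Kac's walk, whose short proof is included. For a fixed spectrum the argument improves the variance bound from $\tilde O(n^{5/2})$ to $\tilde O(n^2)$, and for the GOE it gives $O(n^2)$, the order observed numerically. For a random spectrum it identifies a term that must be added to the original variance bound.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short derivation of the asymptotic mean and variance of the nodal count of a large random matrix. Let $A$ be a real symmetric $n\times n$ matrix with eigenvalues $\lambda_1\le\dots\le\lambda_n$ and corresponding eigenvectors $\bm\varphi^{(1)},\dots,\bm\varphi^{(n)}$. Its $k$-th \emph{nodal count} is
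\[\phi(A,k):=\left|\{i<j\ :\ A_{ij}\bm\varphi^{(k)}_{i}\bm\varphi^{(k)}_{j}>0\}\right|,\]
the number of sign changes of $\bm\varphi^{(k)}$ along the edges of the signed graph of $A$.

For generic matrices on trees, Fiedler \cite{Fiedler} proved that $\phi(A,k)=k-1$, as in Sturm's oscillation theorem. On a general connected graph, Berkolaiko \cite{Berkolaiko} placed the surplus $\phi(A,k)-(k-1)$ between zero and the first Betti number. Alon and Goresky \cite{AG} conjectured that the surplus is asymptotically Gaussian when the index $k$ and the edge signs are chosen at random. Alon, Mikulincer and Urschel \cite{AMU} then found that in an orthogonally invariant ensemble the nodal counts follow the eigenvalues, so that the Gaussian Orthogonal Ensemble (GOE) produces a semicircle instead. Our subject is their main result, \cite[Theorem 1.3]{AMU}, of which we know no other proof.

\begin{notations}
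We write $A\sim\mathrm{OE}_n(p(\bL))$ if $A=\Phi\diag(\bL)\Phi^T$, where the spectrum $\bL=(\lambda_1,\dots,\lambda_n)$ has law $p$ and $\Phi$ is an independent Haar-distributed element of $\mathcal O(n)$. The normalized spectrum $\hL$ has entries
\[\hl_k:=\frac{\lambda_k-\av(\bL)}{\std(\bL)},\qquad \av(\bL):=\frac1n\sum_{l}\lambda_l,\qquad \std(\bL)^2:=\frac1n\sum_l(\lambda_l-\av(\bL))^2,\]
where it is understood that $\std(\bL)>0$ almost surely. The symbol $\tilde O(n^\alpha)$ stands for $O(n^\alpha\log^Cn)$ with some constant $C$.
\end{notations}

\begin{definition}[Spectral growth bound, \cite{AMU}]\label{def:growth}
The ensemble satisfies the \emph{spectral growth bound} if $\P(\|\hL\|_\infty>L)=\tilde O(n^{-3/2})$ for some deterministic $L=\tilde O(1)$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $A\sim\mathrm{OE}_n(p(\bL))$ satisfies the spectral growth bound. Then, uniformly in $k\in[n]$,
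\begin{equation}\label{eq:mean}
\E[\phi(A,k)]=\binom n2\left(\frac12+\frac{\sqrt2}{\pi^{3/2}}\,\E[\hl_k]\,n^{-1/2}+\tilde O(n^{-3/2})\right)
\end{equation}
and
\begin{equation}\label{eq:var}
\Var[\phi(A,k)]=\frac{n(n-1)^2}{2\pi^3}\,\Var[\hl_k]+\tilde O(n^{5/2}).
\end{equation}
More precisely, take any orthogonally invariant ensemble with $n\ge3$ and any $L\ge1$, and set $\delta:=\P(\|\hL\|_\infty>L)$. Then the two error terms are, with absolute constants,
\begin{equation}\label{eq:errors}
O(L^3n^{-3/2}+\delta)\qquad\text{and}\qquad O(L^4n^2+\delta n^4).
\end{equation}
In particular, $\Var[\phi(A,k)]=\tilde O(n^2)$ for a deterministic spectrum with $\|\hL\|_\infty=\tilde O(1)$.
\end{theorem}

Formula \eqref{eq:mean} is exactly that of \cite{AMU}. The variance bound is stated there as $\Var[\phi(A,k)]=\tilde O(n^{5/2})$, without the first term of \eqref{eq:var}, and in that generality it is false. Take $\bL=(1,2,\dots,n-1,\xi n)$ with $\xi$ uniform on $[1,2]$. Then $\|\hL\|_\infty=O(1)$ and $\hl_n=\sqrt{12}\,(\xi-\frac12)+O(1/n)$, so \eqref{eq:var} gives $\Var[\phi(A,n)]\sim n^3/(2\pi^3)$. The discrepancy arises because the covariance estimates of \cite{AMU} concern a fixed spectrum, and do not account for the variance of $\E[\phi(A,k)\mid\bL]$. By \eqref{eq:var}, the bound $\tilde O(n^{5/2})$ holds if and only if $\Var[\hl_k]=\tilde O(n^{-1/2})$. Theorem \ref{thm:main} therefore gives the original bound in every case in which it is true, including fixed spectra and the GOE.

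The idea of the proof is that the nodal count is local in the rows of $\Phi$: whether the edge $\{i,j\}$ is counted depends only on rows $i$ and $j$. Rotating two rows within their span, which is one step of Kac's walk, affects only the edges at two vertices, and at most two edges at any other vertex. We apply the spectral gap inequality of this walk twice, first to the count at one vertex and then to the total count. For a fixed spectrum this gives
\[\Var[\phi(A,k)]\le 32n^2+16n^3\,\Var[h],\]
where $h$ is the probability, given the first row, that the edge $\{1,2\}$ is counted. Since also $\E[\phi(A,k)]=\binom n2\E[h]$, only $h$ has to be understood. It is a fixed bounded function of four small random variables, so Taylor's theorem and fourth moments suffice.

The formula for $h$ comes from Sheppard's arcsine identity, used as in \cite[Proposition 3.2]{AMU}. We do not need the other ingredients of that proof, namely tail bounds for Gaussian polynomials, an edge formula for compressions of $\diag(\bL)$, and the covariance computations for adjacent and non-adjacent edges \cite[Lemmas 4.2 and 4.3]{AMU}. The order of the spectral gap in Kac's model was found by Janvresse \cite{Janvresse}, and its exact value by Carlen, Carvalho and Loss \cite{CCL} and by Maslen \cite{Maslen}. We include a complete proof, following Caputo \cite{Caputo}. Our use of the gap imitates the way the Efron--Stein inequality \cite{ES} bounds the variance of a $U$-statistic. Random walks on the group were used earlier to prove concentration for Haar measure by Chatterjee \cite{Chatterjee}; see \cite[Section 3.2]{Walters} for such a use of Kac's walk.

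The extra term in \eqref{eq:var} does not disturb the agreement between nodal counts and eigenvalues, because it records that they fluctuate together. To state this, let $\emp(\bm x):=\frac1n\sum_k\delta_{x_k}$ and, as in \cite{AMU}, let $\phi_{\mathcal N}(A)$ be the vector with entries
\[\phi_{\mathcal N}(A,k):=\frac{\pi^{3/2}}{\sqrt2}\left(\frac{\phi(A,k)}{\binom n2}-\frac12\right)n^{1/2}.\]
The following is a version in probability of \cite[Corollary 1.4]{AMU}.

\begin{corollary}[General convergence]\label{cor:general}
Under the spectral growth bound, if $\emp(\hL)$ converges weakly in probability to a probability measure $\rho$, then so does $\emp(\phi_{\mathcal N}(A))$.
\end{corollary}

For the GOE, the simulations in \cite[Figure 3]{AMU} indicate a variance of order $n^2$, and improving the exponent $5/2$ was left open there.

\begin{corollary}[GOE variance]\label{cor:goe}
If $A$ is a $\mathrm{GOE}_n$ matrix, then $\Var[\phi(A,k)]=O(n^2)$ uniformly in $k\in[n]$.
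\end{corollary}

\subsection*{Further questions}
We prove neither a matching lower bound in Corollary \ref{cor:goe} nor the central limit theorem proposed in \cite[Conjecture 1.6]{AMU}. It would be interesting to know whether the exchangeable pair given by one step of Kac's walk leads to them through Stein's method.

\section{Preliminaries and Proofs of Corollaries}

\subsection{Conventions on orthogonal ensembles}\label{sec:ortho}
All constants implied by $O(\cdot)$ are absolute. The eigenvector $\bm\varphi^{(k)}$ is taken to be the $k$-th column of $\Phi$, which defines $\phi(A,k)$ also when eigenvalues repeat. Replacing $\bL$ by $\hL$ multiplies the off-diagonal entries of $A$ by a positive number, and so preserves the nodal count.

The \emph{rows} of $\Phi$ are denoted by $\Phi_1,\dots,\Phi_n$. By the invariance of Haar measure they are exchangeable and, given some of them, the others form a Haar-random orthonormal basis of the orthogonal complement of the given ones.

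\subsection{Preliminaries on spherical moments}

\begin{lemma}\label{lm:moments}
Let $\bu$ be uniform on $S^{n-1}$, let $t=|u_k|$, and let $q=\sum_lc_lu_l^2$, where $\sum_lc_l=0$. Then
\begin{align*}
\E[t]&=\sqrt{2/(\pi n)}+O(n^{-3/2}), & \E[t^4]&\le 3n^{-2},\\
\E[q^4]&\le 60\,\|c\|_2^4\,n^{-4}, & \E[tq]&=O(|c_k|\,n^{-3/2}).
\end{align*}
\end{lemma}
\begin{proof}
Write a standard Gaussian vector as $\bg=\|\bg\|\bu$. The two factors are independent, $\E\|\bg\|=\sqrt n\,(1+O(1/n))$, and $\E\|\bg\|^{2m}\ge n^m$ for $m\ge1$. By homogeneity, the first three claims follow from $\E|g_k|=\sqrt{2/\pi}$, $\E[g_k^4]=3$ and
\[\E\Big[\Big(\sum_lc_l(g_l^2-1)\Big)^4\Big]=60\sum_lc_l^4+12\sum_{l\ne m}c_l^2c_m^2\le60\|c\|_2^4.\]
For the last one, $\gamma:=\E[tu_l^2]$ is the same for all $l\ne k$, so $\E[tq]=c_k(\E[t^3]-\gamma)$. H\"older's inequality gives $0\le\gamma\le\E[t^3]=O(n^{-3/2})$.
\end{proof}

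\subsection{Proofs of corollaries}
This subsection is not used in the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:general}]
Let $L$ be as in Definition \ref{def:growth}. The event $\|\hL\|_\infty\le L$ has probability tending to one. On it, Theorem \ref{thm:main} for a fixed spectrum gives $\E[(\phi_{\mathcal N}(A,k)-\hl_k)^2\mid\bL]=\tilde O(n^{-1})$ uniformly in $k$. Hence the integrals of any bounded Lipschitz function against the two empirical measures differ by a quantity that tends to zero in probability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:goe}]
Scale $A$ so that its off-diagonal entries have variance $1/n$. Then $A_0:=A-\av(\bL)\mathrm I$ is $\sqrt{2/n}$ times a standard Gaussian vector in the space of traceless symmetric matrices with the Frobenius norm. This space has dimension $d=\binom{n+1}2-1$. By Weyl's inequality, $\hl_k=\sqrt n\,\lambda_k(A_0/\|A_0\|_F)$ is a $\sqrt n$-Lipschitz function of a uniform point of $S^{d-1}$. The Poincar\'e inequality on the sphere, $\Var[f]\le\mathrm{Lip}(f)^2/(d-1)$, gives $\Var[\hl_k]=O(1/n)$.

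Next, $\std(\bL)^2=\|A_0\|_F^2/n$ has the law of $2n^{-2}\chi^2_d$, with mean at least $1$ and variance $O(n^{-2})$. Thus $\P(\std(\bL)<\frac12)=O(n^{-2})$. Also $\P(\|A\|>3)\le2e^{-n/4}$ by \cite[Theorem II.11]{DS}. We may therefore use \eqref{eq:var} and \eqref{eq:errors} with $L=12$ and $\delta=O(n^{-2})$.
\end{proof}

\section{Sums over Pairs of Rows on the Orthogonal Group}
For $I\subset[n]$ and $f\in L^2(\mathcal O(n))$, set
\[Q_If:=f-\E\left[f\mid\Phi_l,\ l\notin I\right].\]
The conditional expectation is the average over left multiplication by $\mathcal O(I)$, the orthogonal group of the coordinates in $I$. The operator $Q_I$ is an orthogonal projection that annihilates all functions of the rows outside $I$. In particular, $\|Q_If\|^2\le\Var[f]$. Below, $e$ and $e'$ range over the two-element subsets of $[n]$, and $T$ over the three-element subsets.

The next lemma is the spectral gap inequality for Kac's walk \cite{CCL,Maslen}, written for $\mathcal O(n)$. The first step of the proof follows \cite{CCL}, and the second is the reduction of \cite{Caputo}.

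\begin{lemma}\label{lm:kac}
For $n\ge2$ and $f\in L^2(\mathcal O(n))$,
\[\Var[f]\le\frac4{n+2}\sum_e\|Q_ef\|^2.\]
\end{lemma}
\begin{proof}
For $n=2$ the two sides are equal.

\emph{Step 1: Three rows.} Let $n=3$ and $\E[f]=0$. Write $\E[f\mid\Phi_i]=f_i(\Phi_i)$, where $f_i\in L^2(S^2)$ has mean zero, and let $s=\sum_i\|f_i\|^2$. Since $\sum_e\|Q_ef\|^2=3\|f\|^2-s$, we must show that $s\le\frac74\|f\|^2$. By Cauchy--Schwarz,
\[s^2=\Big(\E\Big[f\sum_if_i(\Phi_i)\Big]\Big)^2\le\|f\|^2\Big(s+\sum_{i\ne j}\langle f_i,Kf_j\rangle\Big),\]
where $Kg(x)$ is the average of $g$ over the great circle orthogonal to $x$. So it is enough to bound the last sum by $\frac34s$.

By the classical Funk--Hecke formula \cite[Section 3.4]{Groemer}, $K$ multiplies spherical harmonics of degree $\ell$ by the Legendre value $P_\ell(0)$. This is $0$ for odd $\ell$ and $(-\frac14)^m\binom{2m}m$ for $\ell=2m$, so it lies in $[-\frac12,\frac38]$ for all $\ell\ge1$. Different degrees are orthogonal, so we may assume that all $f_i$ have the same degree $\ell\ge1$. Then
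\[\sum_{i\ne j}\langle f_i,Kf_j\rangle=P_\ell(0)\left(\|f_1+f_2+f_3\|^2-s\right)\le\tfrac34s,\]
because the expression in parentheses lies in $[-s,2s]$.

\emph{Step 2: Sum over triples.} Let $H=\sum_eQ_e$ and $H_T=\sum_{e\subset T}Q_e$. Step 1, applied conditionally on the rows outside $T$, gives $H_T\ge\frac54Q_T$. Since $H_T$ vanishes on $\ker Q_T$, its spectrum avoids $(0,\frac54)$, that is, $H_T^2\ge\frac54H_T$. If $e\cap e'=\emptyset$, then $\mathcal O(e)$ and $\mathcal O(e')$ commute. So do the projections $Q_e$ and $Q_{e'}$, and hence $Q_eQ_{e'}\ge0$. Each pair lies in $n-2$ triples, and two distinct intersecting pairs lie in exactly one. Therefore
\[H^2\ge\sum_TH_T^2-(n-3)H\ge\Big(\frac54(n-2)-(n-3)\Big)H=\frac{n+2}4H.\]
Thus $H\ge\frac{n+2}4$ on $(\ker H)^\perp$. A function in $\ker H$ is invariant under all the groups $\mathcal O(e)$, which generate $\mathcal O(n)$, so it is constant. This proves the lemma.
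\end{proof}

Our main tool is the following consequence.

\begin{proposition}\label{prop:pairs}
Let $n\ge3$ and let $X:S^{n-1}\times S^{n-1}\to[0,1]$ be symmetric and measurable. Set $X_{ij}=X(\Phi_i,\Phi_j)$, $S=\sum_{i<j}X_{ij}$ and $h=\E[X_{12}\mid\Phi_1]$. Then
\[\Var[S]\le32n^2+16n^3\,\Var[h].\]
\end{proposition}
\begin{proof}
Let $D_i=\sum_{j\ne i}X_{ij}$.

\emph{Step 1: One vertex.} Condition on $\Phi_1$. For $e=\{i,j\}$ not containing $1$ we have $Q_eD_1=Q_e(X_{1i}+X_{1j})$, and a random variable with values in $[0,2]$ has variance at most $1$. Lemma \ref{lm:kac}, applied to the remaining $n-1$ rows, gives
\[\Var[D_1\mid\Phi_1]\le\frac4{n+1}\binom{n-1}2\le2(n-2).\]
Since $\E[D_1\mid\Phi_1]=(n-1)h$, it follows that $\Var[D_1]\le2(n-2)+n^2\,\Var[h]$.

\emph{Step 2: All vertices.} For any $e=\{i,j\}$ we have $Q_eS=Q_e(D_i+D_j-X_{ij})$, so $\|Q_eS\|\le2\sqrt{\Var[D_1]}+\frac12$. By Lemma \ref{lm:kac} again,
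\[\Var[S]\le2n\left(8\,\Var[D_1]+\tfrac12\right)\le32n^2+16n^3\,\Var[h].\qedhere\]
\end{proof}

\section{Mean and Variance of the Nodal Count}
We first fix $k$ and a deterministic spectrum. By Section \ref{sec:ortho} we may take it to be normalized, so that $\sum_l\lambda_l=0$ and $\sum_l\lambda_l^2=n$. Since $A_{ij}=\langle\Phi_i,\diag(\bL)\Phi_j\rangle$ and $\bm\varphi^{(k)}_i=(\Phi_i)_k$,
\[\phi(A,k)=\sum_{i<j}X(\Phi_i,\Phi_j),\qquad X(\bu,\bv):=\mathbf 1\{u_kv_k\langle\bu,\diag(\bL)\bv\rangle>0\}.\]
This is a sum of the type treated in Proposition \ref{prop:pairs}. All that we need about $h=\E[X(\Phi_1,\Phi_2)\mid\Phi_1]$ is contained in one lemma, proved in Section \ref{sec:edge}.

\begin{lemma}[A single edge]\label{lm:edge}
Let $n\ge3$, let $\bL$ be fixed and normalized with $\|\bL\|_\infty\le L$, and set $\eps=Ln^{-1/2}$. Then
\[\E[h]=\frac12+\frac{\sqrt2}{\pi^{3/2}}\lambda_kn^{-1/2}+O(\eps^3)\qquad\text{and}\qquad\Var[h]=O(\eps^2).\]
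\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} from Lemma \ref{lm:edge}]
Now let $\bL$ be random. It suffices to prove \eqref{eq:errors}. Since $\|\hL\|_\infty\le\sqrt n$ always, we may assume that $\eps=Ln^{-1/2}\le1$. Define $Y$ and $R$ by
\[\frac{\phi(A,k)}{\binom n2}=\frac12+Y+R,\qquad Y:=\frac{\sqrt2}{\pi^{3/2}}\hl_kn^{-1/2},\]
so that $|Y|\le\frac12$ and $|R|\le1$. On the event $\|\hL\|_\infty\le L$, Lemma \ref{lm:edge} and Proposition \ref{prop:pairs} give
\[|Y|\le\eps,\qquad\E[R\mid\bL]=O(\eps^3),\qquad\Var[R\mid\bL]=O(L^2n^{-2})=O(\eps^4).\]
The complementary event has probability $\delta$, and $Y$ is a function of $\bL$. Hence
\[\E[Y]=O(\eps+\delta),\qquad\E[R]=O(\eps^3+\delta),\qquad|\E[YR]|+\E[R^2]=O(\eps^4+\delta).\]
The bound on $\E[R]$ is the claim for the mean. The three bounds together give
\[\Var[Y+R]=\Var[Y]+2\,\Cov(Y,R)+\Var[R]=\frac{2}{\pi^3n}\Var[\hl_k]+O(\eps^4+\delta).\]
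Multiplying by $\binom n2^2$ gives the claim for the variance.
\end{proof}

\subsection{Estimating \texorpdfstring{$h$}{h}: proof of Lemma \ref{lm:edge}}\label{sec:edge}

\begin{proof}[Proof of Lemma \ref{lm:edge}]
Write $\bu=\Phi_1$ and define
\[t=|u_k|,\qquad y=\lambda_kt,\qquad a=\sum_l\lambda_lu_l^2,\qquad b=\sum_l(\lambda_l^2-1)u_l^2.\]
Let $r$ be the Euclidean norm of $(t,y,a,b)$. The normalization forces $L\ge1$. It also shows that in each of $a$ and $b$ the coefficients sum to zero and their squares sum to at most $L^2n$. Lemma \ref{lm:moments} therefore gives
\begin{equation}\label{eq:small}
\E[r^4]=O(\eps^4),\qquad\E[y]=\lambda_k\sqrt{\tfrac2{\pi n}}+O(\eps^3),\qquad|\E[ta]|+|\E[yb]|=O(\eps^3).
\end{equation}

\emph{Step 1: An exact formula.} Given $\bu$, the row $\Phi_2$ is uniform on the unit sphere of $\bu^\perp$. The edge $\{1,2\}$ is counted exactly when $\langle\bv,\Phi_2\rangle\langle\bw,\Phi_2\rangle>0$, where
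\[\bv=\sgn(u_k)(e_k-u_k\bu),\qquad\bw=\diag(\bL)\bu-a\bu,\]
and $e_k$ is the $k$-th coordinate vector. Both $\bv$ and $\bw$ lie in $\bu^\perp$, and both are almost surely nonzero, since $\diag(\bL)$ is not a scalar matrix. They satisfy
\[\|\bv\|^2=1-t^2,\qquad\|\bw\|^2=1+b-a^2,\qquad\langle\bv,\bw\rangle=y-ta.\]
The projection of $\Phi_2$ onto a plane in $\bu^\perp$ containing $\bv$ and $\bw$ has a uniform direction. So if $\theta$ is the angle between $\bv$ and $\bw$, then $h=1-\theta/\pi$, which is Sheppard's formula. Equivalently,
\[h=\frac12+\frac1\pi F(t,y,a,b),\qquad F(t,y,a,b):=\arcsin\frac{y-ta}{\sqrt{(1-t^2)(1+b-a^2)}}.\]

\emph{Step 2: Taylor expansion.} As a function of four real variables, $F$ does not depend on $n$ or $\bL$, and it is smooth on the closed ball $r\le\frac14$. There the reciprocal of the square root is $1-\frac b2+O(r^2)$, and $\arcsin x=x+O(|x|^3)$. Thus
\[F=y-ta-\tfrac12yb+O(r^3)\qquad\text{and}\qquad F=O(r).\]
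Both estimates hold trivially when $r>\frac14$, because $|F|\le\frac\pi2$. We may therefore take expectations with no truncation. By \eqref{eq:small},
\[\E[F]=\lambda_k\sqrt{\tfrac2{\pi n}}+O(\eps^3)\qquad\text{and}\qquad\E[F^2]=O(\eps^2),\]
which proves the lemma.
\end{proof}

\end{document}
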